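\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A converse to the vector-valued Pitt inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each Pitt inequality for the Fourier transform has a scaling exponent $r\in(1,2]$. Dominguez and Veraar showed that the inequality extends to functions with values in a Banach space $X$ whenever $X$ has Fourier type larger than $r$. We prove the converse: for $r<2$, all Pitt inequalities of exponent $r$ hold in $X$ if and only if $X$ has Fourier type larger than $r$, and already the two Hardy--Littlewood inequalities suffice. A single Pitt inequality forces every Fourier type smaller than $r$. This decides all Pitt inequalities in every Banach space, apart from those of one critical exponent. For that exponent we find a sharp obstruction, and we show by examples that Fourier type cannot decide the question. The main tool is a formula for the supremum of the Fourier types of $X$ in terms of finite Fourier matrices.
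\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $1<p\le q<\infty$. Pitt's inequality \cite{Pitt,Stein} compares a function on $\R^d$ with its Fourier transform in Lebesgue spaces with power weights:
\begin{equation}\label{eq:Pitt}
\big\||\cdot|^{-\gamma}\wh f\,\big\|_{L^q(\R^d;X)}\le C\big\||\cdot|^{\beta}f\big\|_{L^p(\R^d;X)}.
\end{equation}
For $X=\mathbb C$ it is valid precisely when $\beta,\gamma\ge0$, $\gamma<d/q$ and $\beta-\gamma=d(1-\frac1p-\frac1q)$. If we define $r$ by $\frac1r=\frac1p+\frac\beta d$, these conditions become
\begin{equation}\label{eq:par}
1<r\le p\le q\le r',\qquad \beta=d\Big(\frac1r-\frac1p\Big),\qquad \gamma=d\Big(\frac1q-\frac1{r'}\Big).
\end{equation}
In particular $r\le2$. We say that a complex Banach space $X$ \emph{satisfies $P_r(p,q)$} if \eqref{eq:Pitt} holds with the parameters \eqref{eq:par}. Thus the inequalities of exponent $r$ are indexed by the subintervals $[p,q]$ of $[r,r']$. The dimension $d$ is arbitrary but fixed.

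Three cases have names. The property $P_r(r,r')$ is \emph{Fourier type $r$}, introduced by Peetre \cite{Peetre}. The properties $P_r(r,r)$ and $P_r(r',r')$ are \emph{Hardy--Littlewood} (HL) \emph{type $r$} and \emph{HL cotype $r'$}, introduced by Dominguez and Veraar \cite{DV}. Fourier type does not depend on $d$, and it passes from $r$ to all smaller exponents \cite[Section 2.4]{HNVW1}. Every space has Fourier type $1$, and we put
\[
p_X=\sup\{s\in[1,2]: X\text{ has Fourier type }s\}.
\]

The main theorem of \cite{DV} gives $P_r(p,q)$ for $r<p_X$. Examples in $\ell^s$-spaces show that this range cannot be enlarged for all spaces of a given Fourier type at once. They leave open whether an individual space can do better. The necessary conditions in \cite{DV} pass through Rademacher type and cotype, and they lose in the exponent. Some Pitt inequality implies some nontrivial Fourier type \cite[Corollary 6.6]{DV}, and HL type $r>\frac43$ implies a Fourier type above $\frac{2r}{4-r}$ \cite[Corollary 6.4]{DV}. Our main result removes this loss.

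\begin{theorem}\label{thm:main}
Let $X$ be a Banach space and let $1<r\le2$.
\begin{enumerate}[\upshape(i)]
\item If $r<p_X$, then $X$ satisfies $P_r(p,q)$ for all $r\le p\le q\le r'$.
\item If $r>p_X$, then $X$ satisfies none of the inequalities $P_r(p,q)$.
\item If $r=p_X$, then there is an $s\in[r,r']$ such that $P_r(p,q)$ fails in $X$ unless $p\le s\le q$.
\end{enumerate}
\end{theorem}

Part (i) is the result of \cite{DV}, while (ii) and (iii) are new. Together they give an exact converse to (i).

\begin{corollary}\label{cor:main}
For a Banach space $X$ and $1<r<2$ the following are equivalent:
\begin{enumerate}[\upshape(i)]
\item $X$ has Fourier type $s$ for some $s>r$;
\item $X$ satisfies $P_r(p,q)$ for all $r\le p\le q\le r'$;
\item $X$ has HL type $r$ and HL cotype $r'$;
\item $X$ satisfies $P_r(p_1,q_1)$ and $P_r(p_2,q_2)$ for two disjoint intervals $[p_1,q_1]$ and $[p_2,q_2]$.
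\end{enumerate}
\end{corollary}

The equivalence of (i) and (iii) was known for Banach lattices \cite[Corollary 6.8]{DV}. One might hope that in general a single Pitt inequality with $\beta,\gamma>0$ already forces $p_X>r$. This is false, and in fact Theorem \ref{thm:main}(iii) is optimal for every value of $s$.

\begin{theorem}\label{thm:sharp}
Let $1<r<2$ and $r\le s_0\le s_1\le r'$. There is a Banach space $X$ of Fourier type $r$, with $p_X=r$, which in every dimension satisfies $P_r(p,q)$ if and only if $p\le s_0$ and $s_1\le q$.
\end{theorem}

So for each $(p,q)\ne(r,r')$ there are two spaces with exactly the same Fourier types, of which one satisfies $P_r(p,q)$ and the other does not. Theorem \ref{thm:sharp} also corrects two endpoint cases in \cite{DV}; see Remark \ref{rem:endpoint}. By \cite[Proposition 4.2]{DV}, all of these results hold equally for Pitt's inequalities on $\T^d$ and $\Z^d$.

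The proofs rest on a description of $p_X$ which is of independent interest. Let $\varphi_N(X)$ be the norm on $\ell^2_N(X)$ of the unitary matrix $N^{-1/2}(e^{-2\pi iab/N})_{a,b=0}^{N-1}$.

\begin{theorem}\label{thm:index}
For every Banach space $X$,
\[
\frac1{p_X}=\frac12+\inf_{N\ge2}\frac{\log\varphi_N(X)}{\log N}.
\]
\end{theorem}

Bourgain \cite{B82,B88} proved that nontrivial Rademacher type implies nontrivial Fourier type. His argument also passes from finite Fourier matrices to Fourier type, but with a loss in the exponent; see \cite[Section 13.1]{HNVW3}, and \cite{PW} for a systematic study of such matrix norms. We borrow from it the idea of spreading out a set of frequencies by a random dilation, a device which is also standard in sparse Fourier algorithms \cite{HIKP}. To avoid the loss we spread out both supports of a bilinear form at the same time, and then cut the form into small Fourier matrices. Theorem \ref{thm:main}(iii) needs a second ingredient, namely Moyal's formula for the short-time Fourier transform, applied with windows that live on many scales.

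One point is not settled here. At $r=p_X$ we show that a single inequality $P_r(p,q)$ implies a restricted weak type $(r,r')$ estimate, but we do not know whether it implies Fourier type $r$ itself; see Remark \ref{rem:open}.

The paper has the following structure.
\begin{itemize}
\item Section \ref{sec:prel} collects preliminaries and two transference lemmas.
\item Section \ref{sec:finite} derives Fourier type from bounds for finite Fourier matrices and proves Theorem \ref{thm:index}.
\item Section \ref{sec:pitt} proves Theorem \ref{thm:main} and Corollary \ref{cor:main}.
\item Section \ref{sec:ex} contains the examples for Theorem \ref{thm:sharp}.
\item Section \ref{sec:HL} draws the consequences for HL and Paley (co)type.
\end{itemize}

\subsection*{Notation}
Banach spaces are complex and nonzero, and vector-valued functions are strongly measurable. We write $\chi(t)=e^{-2\pi it}$ and $\F f(\xi)=\wh f(\xi)=\int f(x)\chi(x\cdot\xi)\ud x$. Further, $Q_R=[-R,R]^d$, $\Z_N=\Z/N\Z$, and $|A|$ is the cardinality or the Lebesgue measure of $A$. Norms on $\Z_N$ refer to counting measure. Constants implied by $\lesssim$ never depend on $N$, $R$ or the functions involved.

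\section{Preliminaries}\label{sec:prel}

\subsection{Duality and interpolation}
By density we may test \eqref{eq:Pitt} on bounded functions with compact support. For integrable $f:\R^d\to X$ and $g:\R^d\to X^*$ put
\[
\Lambda(f,g)=\iint\chi(x\cdot\xi)\lb f(x),g(\xi)\rb\ud x\ud\xi=\int\lb\wh f,g\rb=\int\lb f,\wh g\rb .
\]
If $X$ satisfies $P_r(p,q)$, then H\"older's inequality gives
\begin{equation}\label{eq:bil}
|\Lambda(f,g)|\lesssim\big\||\cdot|^\beta f\big\|_{p}\,\big\||\cdot|^\gamma g\big\|_{q'}.
\end{equation}
The spaces $L^p(X)$ and $L^{p'}(X^*)$ are norming for each other \cite[Proposition 1.3.1]{HNVW1}. Hence \eqref{eq:bil} yields the dual inequality
\begin{equation}\label{eq:dual}
\big\||\cdot|^{-\beta}\wh g\,\big\|_{L^{p'}(\R^d;X^*)}\lesssim\big\||\cdot|^\gamma g\big\|_{L^{q'}(\R^d;X^*)}.
\end{equation}

Let $L^p_\beta(X)$ be the space with norm $\||\cdot|^\beta f\|_{L^p(\R^d;X)}$. For a Banach couple $(Y_0,Y_1)$, $1\le p_0,p_1<\infty$ and $0<\theta<1$, complex interpolation gives (see \cite[Section 14.3]{HNVW3})
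\begin{equation}\label{eq:interp}
[L^{p_0}_{\beta_0}(Y_0),L^{p_1}_{\beta_1}(Y_1)]_\theta=L^p_\beta([Y_0,Y_1]_\theta),
\end{equation}
where $\frac1p=\frac{1-\theta}{p_0}+\frac\theta{p_1}$ and $\beta=(1-\theta)\beta_0+\theta\beta_1$.

\subsection{Finite Fourier transforms}
For $f:\Z_N\to X$ and $g:\Z_N\to X^*$ let
\[
\Lambda_N(f,g)=\sum_{a,b\in\Z_N}\chi(ab/N)\lb f(a),g(b)\rb .
\]
Then $\varphi_N=\varphi_N(X)$ is the least constant in $|\Lambda_N(f,g)|\le\varphi_N\sqrt N\|f\|_2\|g\|_2$, and $1\le\varphi_N\le\sqrt N$. Pitt's inequality will only control the smaller quantities
\[
\lambda_N=\sup\{|\Lambda_N(f,g)|:\|f\|_\infty,\|g\|_\infty\le1\},\qquad w_N=N^{-3/2}\lambda_N\le\varphi_N.
\]
Their continuous counterpart is
\[
\mu(R)=\sup\{|\Lambda(f,g)|:\|f(\cdot)\|\le\one_{Q_R},\ \|g(\cdot)\|\le\one_{Q_1}\}.
\]
We need the well-known consequence of the fast Fourier transform (see \cite[Proposition 1.1]{Liao})
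\begin{equation}\label{eq:FFT}
\varphi_{MN}\le\varphi_M\varphi_N.
\end{equation}
It follows by writing $a=a_1+Ma_2$ and $b=b_2+Nb_1$, so that
\[
\chi(ab/MN)=\chi(a_2b_2/N)\,\chi(a_1b_2/MN)\,\chi(a_1b_1/M).
\]

\subsection{Transference estimates}
For a bounded kernel $\kappa$ on a product of two finite measure spaces, let $[\kappa]$ be the supremum of $|\iint\kappa(x,\xi)\lb f(x),g(\xi)\rb|$ over $\|f\|_\infty,\|g\|_\infty\le1$. If $u,v$ are real measurable functions with $|u|,|v|\le1$, then expanding the exponential in its power series gives
\begin{equation}\label{eq:pert}
\big[\kappa(x,\xi)\chi(u(x)v(\xi))\big]\le e^{2\pi}[\kappa].
\end{equation}
We use this together with the following identity. If $x=a+\sigma$ and $\xi=(b+\tau)/M$, with $a,b\in\{0,\dots,M-1\}$ and $\sigma,\tau\in[0,1)$, then
\begin{equation}\label{eq:digits}
x\xi=\frac{ab}M+\frac aM\,\tau+\sigma\xi .
\end{equation}
Each of the last two terms is of the form $u(x)v(\xi)$ with $|u|,|v|\le1$. In the rest of this section and in the proof of Theorem \ref{thm:hash}, intervals are half-open.

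\begin{lemma}\label{lem:sieve}
Let $M,L\in\N$. Let $S$ and $T$ be finite subsets of intervals of length $M$ and $1$, respectively. Suppose that every interval of length $1$ contains at most $L$ points of $S$, and that every interval of length $1/M$ contains at most $L$ points of $T$. Then for $\|f\|_\infty,\|g\|_\infty\le1$,
\[
\Big|\sum_{x\in S}\sum_{\xi\in T}\chi(x\xi)\lb f(x),g(\xi)\rb\Big|\le e^{4\pi}L^2\lambda_M .
\]
In particular, $\lambda_N\le e^{4\pi}\lambda_M$ whenever $N\le M$.
\end{lemma}

\begin{proof}
Translating $S$ and $T$ only multiplies $f$ and $g$ by unimodular functions. So we may assume $S\subseteq[0,M)$ and $T\subseteq[0,1)$. By \eqref{eq:pert} and \eqref{eq:digits} we may replace the kernel by $\chi(ab/M)$, at the cost of a factor $e^{4\pi}$. Each value of $a$, and each value of $b$, occurs at most $L$ times. Collecting terms gives the bound $L^2\lambda_M$ for the new kernel. For the last assertion take $S=\{0,\dots,N-1\}$, $T=S/N$ and $L=1$.
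\end{proof}

\begin{lemma}\label{lem:transfer}
There is a constant $C_d$ such that $w_N\le C_dN^{-1/2}\mu(C_dN^{1/d})$ for all $N$.
\end{lemma}

\begin{proof}
Let $M=\lceil N^{1/d}\rceil$. By Bertrand's postulate there are primes $M_i\in(2^{i-1}M,2^iM]$ for $i=1,\dots,d$. Their product $P$ satisfies $N\le P\lesssim N$. By the Chinese remainder theorem, after relabelling rows and columns the matrix $\chi(ab/P)$ becomes $\chi(\sum_ia_ib_i/M_i)$, where $0\le a_i,b_i<M_i$.

Regard the latter as a kernel $\kappa$ on $\prod_i[0,M_i)\times[0,1)^d$, by setting $a_i=\lfloor x_i\rfloor$ and $b_i=\lfloor M_i\xi_i\rfloor$. Each pair $(a,b)$ corresponds to a cell of measure $1/P$, so $\lambda_P\le P[\kappa]$. Applying \eqref{eq:pert} and \eqref{eq:digits} in each coordinate gives $[\kappa]\le e^{4\pi d}\mu(2^dM)$. Finally, $\lambda_N\le e^{4\pi}\lambda_P$ by Lemma \ref{lem:sieve}.
\end{proof}

\begin{proposition}\label{prop:single}
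If $X$ satisfies $P_r(p,q)$, then $w_N\lesssim N^{1/r-1/2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:bil} we have $\mu(R)\lesssim R^{\beta+d/p}=R^{d/r}$. Now apply Lemma \ref{lem:transfer}.
\end{proof}

\section{Finite Fourier transforms and Fourier type}\label{sec:finite}

For $D>0$ put $W(D)=\max\{w_M:1\le M\le\lceil D\rceil\}$. This function is nondecreasing, and $W\ge w_1=1$. The next theorem says that the submatrix of the Fourier matrix indexed by two arbitrary sets $A,B\subseteq\Z_N$ is controlled by full Fourier matrices of order at most $\lceil|A||B|/N\rceil$.

\begin{theorem}\label{thm:hash}
There is an absolute constant $C$ with the following property. If $N$ is prime, $A,B\subseteq\Z_N$ are nonempty, $\|f(\cdot)\|\le\one_A$ and $\|g(\cdot)\|\le\one_B$, then
\begin{equation}\label{eq:hash}
|\Lambda_N(f,g)|\le C\sqrt{N|A||B|}\;W\Big(\frac{|A||B|}N\Big).
\end{equation}
\end{theorem}

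\begin{proof}
Fix $N$ and $X$, and let $\Theta<\infty$ be the least constant for which \eqref{eq:hash} holds for all $A,B,f,g$. Put $m=|A|$, $n=|B|$ and $D=mn/N$. If $D\le1$, then $|\Lambda_N(f,g)|\le mn\le\sqrt{Nmn}$. From now on assume $D>1$, and let $L=128$.

\textsc{Step 1:} \emph{Spreading out the supports.} Let $u$ be uniformly distributed in $\Z_N\setminus\{0\}$, and write $|c|_N$ for the distance from $c$ to $N\Z$. Call $a\in A$ \emph{crowded} if $|ua-ua'|_N<N/m$ for at least $L$ other points $a'\in A$. Call $b\in B$ crowded if $|u^{-1}b-u^{-1}b'|_N<N/n$ for at least $L$ other points $b'\in B$.

Since $N$ is prime, $u(a-a')$ is uniformly distributed on the nonzero residues when $a\ne a'$. Therefore
\[
\mathbb P\big(|ua-ua'|_N<N/m\big)\le\frac{2N/m}{N-1}\le\frac4m .
\]
By Markov's inequality, each $a$ is crowded with probability at most $4/L$. The same holds for each $b$. So the sets $A_1$ and $B_1$ of crowded points satisfy $\mathbb E(|A_1|/m+|B_1|/n)\le1/16$. We fix $u$ such that
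\begin{equation}\label{eq:crowded}
|A_1|\le m/16,\qquad|B_1|\le n/16 .
\end{equation}
Put $f_1=f\one_{A_1}$, $f_0=f-f_1$, $g_1=g\one_{B_1}$ and $g_0=g-g_1$.

\textsc{Step 2:} \emph{Cutting into blocks.} Let $\overline c\in\{0,\dots,N-1\}$ denote the representative of $c\in\Z_N$, and put
\[
x_a=\frac mN\,\overline{ua}\in[0,m),\qquad\xi_b=\frac1m\,\overline{u^{-1}b}\in[0,N/m).
\]
Then $\chi(ab/N)=\chi(x_a\xi_b)$. An interval of length $1$ contains at most $L$ points $x_a$ with $a\in A\setminus A_1$. An interval of length $1/D$ contains at most $L$ points $\xi_b$ with $b\in B\setminus B_1$.

Let $M=\lceil D\rceil$, so that $D\le M\le2D$ and $M\le m$. Cover $[0,m)$ by at most $2m/M$ disjoint intervals of length $M$. Cover $[0,N/m)$ by at most $2N/m$ disjoint intervals of length $1$. Lemma \ref{lem:sieve} applies to each of the at most $4N/M$ resulting blocks. Since $N\sqrt D=\sqrt{Nmn}$, we obtain
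\[
|\Lambda_N(f_0,g_0)|\le\frac{4N}M\,e^{4\pi}L^2M^{3/2}w_M\le C_0\sqrt{Nmn}\,W(D),\qquad C_0=6e^{4\pi}L^2 .
\]

\textsc{Step 3:} \emph{Absorbing the crowded points.} By \eqref{eq:crowded}, the definition of $\Theta$ and the monotonicity of $W$,
\[
|\Lambda_N(f_1,g)|+|\Lambda_N(f_0,g_1)|\le\tfrac12\Theta\sqrt{Nmn}\,W(D).
\]
Adding this to Step 2 shows that $\Theta\le C_0+\Theta/2$. Hence $\Theta\le2C_0$.
\end{proof}

\begin{corollary}\label{cor:hash}
Let $1<s\le2$ and let $N$ be prime. For all $f:\Z_N\to X$ and $g:\Z_N\to X^*$,
\[
|\Lambda_N(f,g)|\le C_sN^{1/s'}\|f\|_s\|g\|_s\sum_{0\le i<1+\log_2N}2^{-i(\frac1s-\frac12)}W(2^i).
\]
\end{corollary}

\begin{proof}
List the points of $\Z_N$ so that the norms of the values of $f$ are $f^*(1)\ge\dots\ge f^*(N)$. For $1\le2^k\le N$ let $f_k$ be the restriction of $f$ to the points with rank in $[2^k,2^{k+1})$, and put $F_k=2^{k/s}f^*(2^k)$. Then $f_k$ is supported on at most $2^k$ points, $\|f_k\|_\infty\le2^{-k/s}F_k$, and
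\[
\|(F_k)\|_{2}\le\|(F_k)\|_s\le2^{1/s}\|f\|_s .
\]
Define $g_j$ and $G_j$ in the same way, and let $D_l=2^l/N$. If $k+j=l$, then $D_l\le N$. The triangle inequality and Theorem \ref{thm:hash}, respectively, give
\[
|\Lambda_N(f_k,g_j)|\le N^{1/s'}F_kG_j\cdot
\begin{cases}
D_l^{1/s'},&D_l\le1,\\
CD_l^{1/2-1/s}W(D_l),&D_l>1.
\end{cases}
\]
For fixed $l$ we have $\sum_{k+j=l}F_kG_j\le4\|f\|_s\|g\|_s$ by the Cauchy--Schwarz inequality. It remains to sum over $l$. The terms with $D_l\le1$ form a convergent geometric series, which is accounted for by the term $i=0$. For each $i\ge1$ there is exactly one $l$ with $2^{i-1}<D_l\le2^i$.
\end{proof}

\begin{theorem}\label{thm:growth}
Let $1<r\le2$ and $\delta=\frac1r-\frac12$.
\begin{enumerate}[\upshape(i)]
\item Suppose that $w_N=O(N^\delta)$. Then $X$ has Fourier type $s$ for every $s\in(1,r)$. Moreover, on $\R$ we have the restricted weak type estimate
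\begin{equation}\label{eq:rwt}
|\Lambda(f,g)|\lesssim(|A||B|)^{1/r}\qquad\text{if }\|f(\cdot)\|\le\one_A\text{ and }\|g(\cdot)\|\le\one_B,
\end{equation}
for all sets $A,B$ of finite measure.
\item Suppose that $r<2$ and $w_N=o(N^\delta)$. Then $X$ has Fourier type $s$ for some $s>r$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): We have $W(D)\lesssim D^\delta$ for $D\ge1$. If $s<r$, the sum in Corollary \ref{cor:hash} is therefore bounded, and for all primes $N$,
\begin{equation}\label{eq:discHY}
|\Lambda_N(f,g)|\lesssim N^{1/s'}\|f\|_s\|g\|_s .
\end{equation}
Now let $f:\R\to X$ and $g:\R\to X^*$ be step functions on finitely many bounded intervals. For odd primes $N$ define $f_N(a)=f(a/\sqrt N)$ and $g_N(b)=g(b/\sqrt N)$, where $|a|,|b|<N/2$. As $N\to\infty$, convergence of Riemann sums gives
\[
N^{-1}\Lambda_N(f_N,g_N)\to\Lambda(f,g),\quad N^{-\frac1{2s}}\|f_N\|_s\to\|f\|_s,\quad N^{-\frac1{2s}}\|g_N\|_s\to\|g\|_s .
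\]
So \eqref{eq:discHY} yields $|\Lambda(f,g)|\lesssim\|f\|_s\|g\|_s$. By duality and density, $X$ has Fourier type $s$.

Similarly, let $f,g$ on $\Z_N$ be as in Theorem \ref{thm:hash}. Then
\[
|\Lambda_N(f,g)|\lesssim N^{1/r'}(|A||B|)^{1/r}.
\]
This follows from \eqref{eq:hash} if $|A||B|>N$, and from the triangle inequality otherwise. The same limit gives \eqref{eq:rwt} for step functions, and approximation in $L^1$ gives it in general.

Before proving (ii) we record that, for any $P\ge2$ and $\varepsilon\geq 0$,
\begin{equation}\label{eq:onescale}
\varphi_P=P^{\varepsilon}\quad\Longrightarrow\quad\frac1{p_X}\le\frac12+\varepsilon .
\end{equation}
This is trivial if $\varepsilon\ge\frac12$. Otherwise let $P^{k-1}<N\le P^k$. Lemma \ref{lem:sieve} and \eqref{eq:FFT} give
\[
w_N\le e^{4\pi}P^{3/2}w_{P^k}\le e^{4\pi}P^{3/2}P^{k\varepsilon}\lesssim N^\varepsilon,
\]
and (i) applies.

(ii): Corollary \ref{cor:hash} with $s=2$ states that
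\begin{equation}\label{eq:phiW}
\varphi_N\lesssim\sum_{0\le i<1+\log_2N}W(2^i)\qquad(N\text{ prime}).
\end{equation}
Since $\delta>0$, the hypothesis gives $W(2^i)=o(2^{i\delta})$. Hence the right-hand side of \eqref{eq:phiW} is $o(N^\delta)$. Thus $\varphi_P<P^\delta$ for some prime $P$, and \eqref{eq:onescale} shows that $p_X>r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
The inequality $\le$ is \eqref{eq:onescale}. The reverse inequality is trivial if $p_X=1$, because $\varphi_N\le\sqrt N$. Otherwise let $1<r<p_X$. Then $X$ satisfies $P_r(r,r')$. By Proposition \ref{prop:single} and \eqref{eq:phiW}, we have $\varphi_N\lesssim N^{1/r-1/2}$ for all primes $N$. So the infimum is at most $\frac1r-\frac12$, and we let $r$ increase to $p_X$.
\end{proof}

\begin{remark}
The number $\varphi_2(X)^2$ is the von Neumann--Jordan constant
\[
C_{NJ}(X)=\sup_{(x,y)\ne(0,0)}\frac{\|x+y\|^2+\|x-y\|^2}{2(\|x\|^2+\|y\|^2)} .
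\]
Theorem \ref{thm:index} therefore gives $2/p_X\le1+\log_2C_{NJ}(X)$. By Clarkson's inequalities, equality holds for $X=\ell^p$, $1<p<\infty$.
\end{remark}

\section{Necessary conditions for Pitt's inequality}\label{sec:pitt}

Proposition \ref{prop:single} uses Pitt's inequality on only one scale. The next result uses all scales and gains a power of the logarithm. By Theorem \ref{thm:growth}(ii), any such gain improves the Fourier type.

\begin{proposition}\label{prop:two}
Suppose that $X$ satisfies $P_r(p_1,q_1)$ and $P_r(p_2,q_2)$, where $q_2<p_1$. Then
\begin{equation}\label{eq:loggain}
\mu(R)\lesssim R^{d/r}(\log R)^{\frac1{p_1}-\frac1{q_2}},\qquad R\ge2,
\end{equation}
and $X$ has Fourier type $s$ for some $s>r$.
\end{proposition}

\begin{proof}
Let $\beta_i,\gamma_i$ be the exponents in \eqref{eq:par} that belong to $(p_i,q_i)$. Fix $f,g$ with $\|f(\cdot)\|\le\one_{Q_R}$ and $\|g(\cdot)\|\le\one_{Q_1}$, and put $K=\lfloor\log_2R\rfloor$.

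\textsc{Step 1:} \emph{The windows.} For $1\le k\le K$ let
\[
A_k=\{z:2^{k-1}<|z|\le2^k\},\qquad E_k=\{\zeta:2^{-k-4}<|\zeta|\le2^{-k-3}\}.
\]
For signs $\epsilon_k=\pm1$ define
\[
\phi=\sum_{k=1}^K\epsilon_k2^{-kd/r}\one_{A_k},\qquad\psi=\sum_{k=1}^K\epsilon_k2^{kd/r}\one_{E_k},
\]
and put $c=\iint\phi(z)\psi(\zeta)\chi(-z\cdot\zeta)\ud z\ud\zeta$. Since $\beta_1+d/p_1=d/r=\gamma_2+d/q_2'$, we have
\begin{equation}\label{eq:windows}
\big\||\cdot|^{\beta_1}\phi\big\|_{p_1}\lesssim K^{1/p_1},\qquad\big\||\cdot|^{\gamma_2}\psi\big\|_{q_2'}\lesssim K^{1/q_2'} .
\end{equation}
The average of $c$ over all choices of signs is $\sum_k\iint_{A_k\times E_k}\chi(-z\cdot\zeta)\ud z\ud\zeta$. On $A_k\times E_k$ we have $|z\cdot\zeta|\le\frac18$, so the integrand has real part at least $2^{-1/2}$. Also $|A_k||E_k|$ does not depend on $k$. We can therefore fix the signs so that
\begin{equation}\label{eq:c}
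|c|\gtrsim K .
\end{equation}

\textsc{Step 2:} \emph{Moyal's formula.} For $y,\eta\in\R^d$ put
\[
U(y,\eta)=\int f(x)\phi(x-y)\chi(x\cdot\eta)\ud x,\qquad V(y,\eta)=\int g(\xi)\psi(\xi-\eta)\chi(y\cdot\xi)\ud\xi .
\]
Then $U$ vanishes unless $y\in Q_{2R}$, and $V$ vanishes unless $\eta\in Q_2$. We have
\[
x\cdot\eta+y\cdot\xi-y\cdot\eta=x\cdot\xi-(x-y)\cdot(\xi-\eta).
\]
Hence Fubini's theorem and the substitution $z=x-y$, $\zeta=\xi-\eta$ give
\begin{equation}\label{eq:Moyal}
c\,\Lambda(f,g)=\iint_{Q_{2R}\times Q_2}\chi(-y\cdot\eta)\lb U(y,\eta),V(y,\eta)\rb\ud y\ud\eta .
\end{equation}
This is a form of Moyal's formula; compare \cite[Section 3.2]{Groch}.

\textsc{Step 3:} \emph{Estimating the two factors.} Let $\nu$ be normalized Lebesgue measure on $Q_{2R}\times Q_2$. For fixed $y$, the function $U(y,\cdot)$ equals $\F(f(\cdot+y)\phi)$ up to a unimodular factor. Apply $P_r(p_1,q_1)$ to $f(\cdot+y)\phi$, and use \eqref{eq:windows} and the bound $|\eta|^{-\gamma_1}\gtrsim1$ on $Q_2$. Since $p_2\le q_2<p_1\le q_1$, we get
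\[
\|U\|_{L^{p_2}(\nu;X)}\le\|U\|_{L^{q_1}(\nu;X)}\lesssim K^{1/p_1}.
\]
For fixed $\eta$, the function $V(\cdot,\eta)$ equals $\F(g(\cdot+\eta)\psi)$ up to a unimodular factor. Apply the dual form \eqref{eq:dual} of $P_r(p_2,q_2)$, and use \eqref{eq:windows} and the bound $|y|^{-\beta_2}\gtrsim R^{-\beta_2}$ on $Q_{2R}$. This gives
\[
\|V\|_{L^{p_2'}(\nu;X^*)}\lesssim R^{\beta_2-d/p_2'}K^{1/q_2'} .
\]
Now \eqref{eq:c}, \eqref{eq:Moyal} and H\"older's inequality yield
\[
K|\Lambda(f,g)|\lesssim R^{d+\beta_2-d/p_2'}K^{1/p_1+1/q_2'}=R^{d/r}K^{1+1/p_1-1/q_2},
\]
which proves \eqref{eq:loggain}.

The exponent of the logarithm in \eqref{eq:loggain} is negative, so Lemma \ref{lem:transfer} gives $w_N=o(N^{1/r-1/2})$. Moreover $r<2$, because $r\le q_2<p_1\le r'$. Theorem \ref{thm:growth}(ii) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i): This is contained in \cite[Theorem 1.1]{DV}; we include a short argument. Let $X$ have Fourier type $p_0>r$. Real interpolation with the bound $\F:L^1(X)\to L^\infty(X)$ shows that $\F$ maps $L^{r,p}(\R^d;X)$ into $L^{r',p}(\R^d;X)$; see the proof of \cite[Proposition 3.5]{DV}. We have $|\cdot|^{-\beta}\in L^{d/\beta,\infty}$ and $|\cdot|^{-\gamma}\in L^{d/\gamma,\infty}$, to be read as $L^\infty$ when the exponent is zero. H\"older's inequality in Lorentz spaces \cite{ONeil} and $p\le q$ now give
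\[
\big\||\cdot|^{-\gamma}\wh f\,\big\|_q\lesssim\|\wh f\|_{L^{r',q}}\lesssim\|\wh f\|_{L^{r',p}}\lesssim\|f\|_{L^{r,p}}\lesssim\big\||\cdot|^\beta f\big\|_p .
\]

(ii): If $X$ satisfies $P_r(p,q)$, then $p_X\ge r$ by Proposition \ref{prop:single} and Theorem \ref{thm:growth}(i).

(iii): Let $\mathcal I$ be the set of intervals $[p,q]$ for which $X$ satisfies $P_r(p,q)$. If $\mathcal I$ is empty, any $s$ will do. Otherwise, since $p_X=r$, Proposition \ref{prop:two} shows that $p_1\le q_2$ for all $[p_1,q_1],[p_2,q_2]\in\mathcal I$. Hence $s=\sup\{p:[p,q]\in\mathcal I\}$ lies in every member of $\mathcal I$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
The implication (i)$\Rightarrow$(ii) is Theorem \ref{thm:main}(i). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are immediate, as $r<r'$. Finally, (iv)$\Rightarrow$(i) is Proposition \ref{prop:two}.
\end{proof}

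\section{Examples at the critical exponent}\label{sec:ex}

Fix $1<r<2$. By the Hausdorff--Young inequality, the map $(c_n)\mapsto\sum_nc_ne^{2\pi int}$ embeds $Y_0=\ell^r(\Z)$ contractively into $Y_1=L^{r'}(\T)$. Put $X_r=Y_0$ and $X_{r'}=Y_1$, and for $r<s<r'$ put
\[
X_s=[Y_0,Y_1]_\theta,\qquad\frac1s=\frac{1-\theta}r+\frac\theta{r'} .
\]
To the best of our knowledge, the use of such couples in the study of Fourier type goes back to Bourgain \cite{B88}; see also \cite{PW}.

\begin{proposition}\label{prop:Xs}
Let $r\le s\le r'$. The space $X_s$ has Fourier type $r$ and no larger Fourier type. In every dimension it satisfies $P_r(p,q)$ if and only if $p\le s\le q$.
\end{proposition}

\begin{proof}
\textsc{Step 1:} \emph{$P_r(p,q)$ holds if $p\le s\le q$.} The scalar Pitt inequality and Minkowski's integral inequality show that $L^t(\Omega)$ satisfies $P_r(p,q)$ whenever $p\le t\le q$:
\[
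\|\wh f\|_{L^q_{-\gamma}(L^t)}\le\|\wh f\|_{L^t(L^q_{-\gamma})}\lesssim\|f\|_{L^t(L^p_\beta)}\le\|f\|_{L^p_\beta(L^t)} .
\]
This settles the cases $s=r$ and $s=r'$. For $r<s<r'$ define $p_1$ and $q_0$ by
\[
\frac1p=\frac{1-\theta}r+\frac\theta{p_1},\qquad\frac1q=\frac{1-\theta}{q_0}+\frac\theta{r'} .
\]
Since $r\le p\le s\le q\le r'$, both $p_1$ and $q_0$ lie in $[r,r']$. So $Y_0$ satisfies $P_r(r,q_0)$, and $Y_1$ satisfies $P_r(p_1,r')$. For fixed $r$, the exponents $\beta$ and $\gamma$ in \eqref{eq:par} are affine functions of $1/p$ and $1/q$. Hence \eqref{eq:interp} gives $P_r(p,q)$ for $X_s$. In particular $X_s$ has Fourier type $r$.

\textsc{Step 2:} \emph{There is no larger Fourier type.} The embeddings $Y_0\hookrightarrow X_s\hookrightarrow Y_1$ are contractive. For $0\le a<N$ let $f(a)\in X_s$ be the function $t\mapsto e^{2\pi iat}$, which has norm at most $1$. For each $b$, the vector $\sum_a\chi(ab/N)f(a)$ is a translate of $\mathcal D_N(t)=\sum_{a=0}^{N-1}e^{2\pi iat}$. Since $|\mathcal D_N(t)|\ge N/2$ for $|t|\le1/(6N)$,
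\[
\Big\|\sum_a\chi(ab/N)f(a)\Big\|_{X_s}\ge\|\mathcal D_N\|_{L^{r'}(\T)}\ge\tfrac16N^{1/r}.
\]
Taking for $g(b)$ a norming functional of this vector gives $w_N\ge\frac16N^{1/r-1/2}$. By Proposition \ref{prop:single}, $X_s$ has no Fourier type larger than $r$.

\textsc{Step 3:} \emph{$P_r(p,q)$ fails if $s\notin[p,q]$.} By Step 1, $X_s$ satisfies $P_r(s,s)$. If it also satisfied $P_r(p,q)$ with $s\notin[p,q]$, then Corollary \ref{cor:main} would contradict Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Take $X=X_{s_0}\oplus X_{s_1}$. A direct sum satisfies a Pitt inequality if and only if both summands do, so the result follows from Proposition \ref{prop:Xs}.
\end{proof}

\begin{remark}\label{rem:endpoint}
Let $1<p_0<2$. The space $\ell^{p_0}(\Z)\oplus L^{p_0'}(\T)$ has Fourier type $p_0$. By Proposition \ref{prop:Xs}, it satisfies no Pitt inequality of exponent $r=p_0$ other than $P_{p_0}(p_0,p_0')$. As stated in the arXiv version of \cite[Theorem 1.1]{DV}, the endpoint cases (iii) and (iv) include
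\[
p=p_0<q<p_0',\ \ \beta=0\qquad\text{and}\qquad p_0<p<q=p_0',\ \ \gamma=0 .
\]
Both families have $r=p_0$, so they must be removed from that statement. None of our proofs uses them.
\end{remark}

\section{Connections to Hardy--Littlewood and Paley type}\label{sec:HL}

Following \cite{DV} (see \cite{GKK} for orthogonal series), $X$ has \emph{Paley type $r$} if $\F$ maps $L^r(\R^d;X)$ boundedly into $L^{r',r}(\R^d;X)$. It has \emph{Paley cotype $r'$} if $\F$ maps $L^{r,r'}(\R^d;X)$ boundedly into $L^{r'}(\R^d;X)$. For $1<r<2$, Fourier type larger than $r$ implies both properties, and each of them implies the corresponding HL property \cite[Propositions 3.4 and 3.5]{DV}. Combining these facts with Theorem \ref{thm:main}(ii) and Corollary \ref{cor:main} gives the following.

\begin{corollary}\label{cor:HL}
Let $X$ be a Banach space and $1<r<2$.
\begin{enumerate}[\upshape(i)]
\item Suppose that, in one dimension, $X$ has one of HL type $r$, HL cotype $r'$, Paley type $r$, Paley cotype $r'$. Then for every $s\in(1,r)$ it has Fourier, Paley and HL type $s$ and cotype $s'$, in all dimensions.
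\item $X$ has Paley type $r$ and Paley cotype $r'$ if and only if it has HL type $r$ and HL cotype $r'$, and this happens if and only if $p_X>r$. In particular, these two conditions do not depend on the dimension.
\end{enumerate}
\end{corollary}

Part (i) replaces the exponent $\frac{2r}{4-r}$ of \cite[Corollary 6.4]{DV} by any exponent below $r$, and it removes the restriction $r>\frac43$. The space $\ell^r$ shows that one cannot go above $r$. Part (i) also answers the question of dimension independence raised in \cite[Remark 3.2]{DV}, for every exponent other than $p_X$.

\begin{remark}\label{rem:open}
Suppose that $r=p_X$ and that $X$ satisfies one inequality $P_r(p,q)$ with $(p,q)\ne(r,r')$. By Theorem \ref{thm:sharp}, $X$ need not have any Fourier type larger than $r$. By Proposition \ref{prop:single} and Theorem \ref{thm:growth}(i), it satisfies the restricted weak type estimate \eqref{eq:rwt}. We have not been able to decide whether $X$ must have Fourier type $r$. In particular, it remains open whether HL type $r$ implies Fourier type $r$, or even Paley type $r$, at the critical exponent.
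\end{remark}

\end{document}
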